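\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\def\s{\sigma}
\def\I{\mathcal{I}_{\sigma}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\begin{document}

\title[Weighted estimates for potential operators]
{Weighted Lorentz estimates for potential operators of multi-dimensional Jacobi and Fourier-Bessel expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for the Riesz and Bessel potentials of Jacobi and Fourier-Bessel
expansions to be bounded from $L^{p,r}$ to $L^{q,s}$. The result holds in every dimension, for all parameters
of type, for all $1\le p,q\le\infty$, and with two power weights, which may enter both as multipliers and as
densities of finite measures. It contains the one-dimensional unweighted theorems of Nowak and Roncal.
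Two endpoint estimates that are false in dimension one turn out to be true in higher dimensions, provided that
the smallest parameter of type occurs in only one coordinate.
\end{abstract}

\maketitle

\section{Introduction}

By the Hardy-Littlewood-Sobolev theorem, the Riesz potential $(-\Delta)^{-\s}$, $0<\s<d/2$, maps
$L^p(\mathbb R^d)$ into $L^q(\mathbb R^d)$ precisely when $1<p<q<\infty$ and $\frac1p-\frac1q=\frac{2\s}d$.
At the ends of this segment only weak or restricted weak type estimates survive. Stein and Weiss \cite{StW}
extended the theorem to radial power weights.

Nowak and Roncal \cite{NR} solved the corresponding unweighted problem for two Jacobi and two Fourier-Bessel
systems on an interval. They listed all pairs $(p,q)$ of strong, weak and restricted weak type, and left weighted
estimates aside. Their results were used in the study of Jacobi potential spaces \cite{L}. Vector-valued bounds
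in the Jacobi setting can be found in \cite{CRS}, and a multiplier approach to multi-dimensional Jacobi
fractional integrals in \cite{BU}. The closest weighted result is due to Nowak and Stempak \cite{NSt}, who
characterized strong type estimates with two power weights for Hankel potentials on the half-line. Recently
Liu, Yu and Zhou \cite{LYZ1,LYZ2} obtained weighted and Lorentz estimates for Schr\"odinger operators with
inverse-square potentials, where the singularity is a single point.

Our aim is to settle the problem of \cite{NR} in any dimension, with two power weights and in the Lorentz
scale. The main result, Theorem \ref{thm:main}, is a characterization with no critical case left out. The
singular set is now the boundary of a cube, and the answer depends on how its faces interact. Two effects have no
counterpart in \cite{NR}. First, in the Lebesgue measure settings the endpoint behavior depends on the dimension
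and on the number of coordinates in which the smallest parameter of type occurs, see Theorem \ref{thm:Leb}.
Second, when the two spaces carry different measures, there are critical cases with $q<p$ in which the optimal
estimate is $L^{p,q}\to L^{q,p}$.

Some parts of the picture follow from general theory. The positive unweighted results of Theorem \ref{thm:nat}
can be deduced from Varopoulos' theorem \cite{V}. For $1<p\le q<\infty$, strong and weak type estimates with
general weights can be approached through conditions on balls, see \cite{SaWh,K}. Dependence on the number of
minimal parameters was observed for Laguerre maximal operators by Nowak and Sj\"ogren \cite{NSp}. Among our tools,
Lemma \ref{lem:int} is a form of Bourgain's summation argument \cite{Bo}, and the weak type $(1,1)$ bound in
Section \ref{ssec:suf} is of the kind proved by Sj\"ogren \cite{Sj} for Poisson integrals. We do not consider
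weights other than powers.

Section \ref{sec:prel} describes the settings and states the results. The potential kernels are estimated in
Section \ref{sec:ker}, and the mapping properties are proved in Section \ref{sec:LpLq}.

\textbf{Notation.} The symbols $\lesssim$ and $\simeq$ denote inequality and comparability up to constants
depending only on the fixed parameters. We put $|x|=\max_i|x_i|$, $\gamma^+=\gamma\vee0$,
$\mathbb N=\{0,1,\ldots\}$ and $\Delta_k=(2^{-k-1},2^{-k})$. For a set of indices $I$, $M_I=\sum_{i\in I}M_i$, while
$x_I$ and $\mu_I$ denote the corresponding group of variables and factor of a product measure. We write
$\|\cdot\|_{p,r}$ for the quasinorm of the Lorentz space $L^{p,r}$.

\section{Preliminaries and statement of results}\label{sec:prel}

\subsection{The settings}
We rescale the Jacobi systems to $(0,1)$. Let $\alpha,\beta,\nu>-1$. The \emph{Jacobi polynomial setting} has
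eigenfunctions $P_n^{\alpha,\beta}(\cos\pi x)$, $n\ge0$, eigenvalues $\pi^2(n+\frac{\alpha+\beta+1}2)^2$ and
reference measure $(\sin\frac{\pi x}2)^{2\alpha+1}(\cos\frac{\pi x}2)^{2\beta+1}dx$. The \emph{natural measure
Fourier-Bessel setting} has eigenfunctions $x^{-\nu}J_\nu(s_{n,\nu}x)$, $n\ge1$, eigenvalues $s_{n,\nu}^2$ and
reference measure $x^{2\nu+1}dx$. Here $s_{n,\nu}$ are the positive zeros of $J_\nu$. Multiplying the
eigenfunctions by the square root of the density gives the \emph{Jacobi function setting} and the
\emph{Lebesgue measure Fourier-Bessel setting}, with reference measure $dx$.

We take the tensor product of $d\ge1$ systems of one of these kinds, with parameters $\alpha_i,\beta_i$ or $\nu_i$.
This gives a measure $m$ on $X=(0,1)^d$ and a self-adjoint operator $L$ on $L^2(m)$, the sum of the
one-dimensional ones. For real numbers $c=(c_i^0,c_i^1)_{i=1}^d$ let
$$
w^c(x)=\prod_{i=1}^d x_i^{c_i^0}(1-x_i)^{c_i^1}.
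$$
Then $dm\simeq w^{D-1}dx$, and the first eigenfunction is comparable with $w^\kappa$, where $D$ and $\kappa$ are as
follows.
\begin{center}
\begin{tabular}{l|cccc}
 & $D_i^0$ & $D_i^1$ & $\kappa_i^0$ & $\kappa_i^1$\\ \hline
Jacobi polynomials & $2\alpha_i+2$ & $2\beta_i+2$ & $0$ & $0$\\
Jacobi functions & $1$ & $1$ & $\alpha_i+1/2$ & $\beta_i+1/2$\\
Fourier-Bessel, natural measure & $2\nu_i+2$ & $1$ & $0$ & $1$\\
Fourier-Bessel, Lebesgue measure & $1$ & $1$ & $\nu_i+1/2$ & $1$
\end{tabular}
\end{center}

Let $G_\tau$ be the heat kernel of $L$ and let $\s>0$. The potential operator and its kernel are
$$
\I f(x)=\int_XK_\s(x,y)f(y)\,dm(y),\qquad K_\s(x,y)=\frac1{\Gamma(\s)}\int_0^\infty G_\tau(x,y)\tau^{\s-1}d\tau .
$$
We assume that the bottom eigenvalue is positive, which excludes only the Jacobi cases with $\alpha_i+\beta_i=-1$
for all $i$. For the Bessel potentials $(\mathrm{Id}+L)^{-\s}$ one replaces $G_\tau$ by $e^{-\tau}G_\tau$, and
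everything below holds without this assumption. Put $D^*=D+2\kappa$ and
$$
V(x,t)=t^d\prod_{i=1}^d(t+x_i)^{D_i^{*0}-1}(t+1-x_i)^{D_i^{*1}-1}.
$$

\begin{thm}\label{thm:ker}
In each of the four settings, uniformly in $x,y\in X$, $x\neq y$,
$$
K_\s(x,y)\simeq w^\kappa(x)w^\kappa(y)\sum_{k\ge0,\ 2^{-k}>|x-y|}\frac{2^{-2\s k}}{V(x,2^{-k})}.
$$
\end{thm}

\subsection{The main result}
Throughout, $1\le p,q,r,s\le\infty$, with $r=p$ if $p\in\{1,\infty\}$ and $s=\infty$ if $q=\infty$. (The spaces
$L^{1,r}$, $r>1$, contain functions that are not locally integrable.) Let $u,v$ be arbitrary families of real
exponents, and let $d\mu=w^{M-1}dx$ and $d\omega=w^{N-1}dx$, where all the entries of $M$ and $N$ are positive.
We study the inequality
\begin{equation}\label{main}
\|w^{-u}\I f\|_{L^{q,s}(\omega)}\lesssim\|w^vf\|_{L^{p,r}(\mu)},\qquad f\ge0 .
\end{equation}
Strong, weak and restricted weak type correspond to $(r,s)=(p,q)$, $(p,\infty)$ and $(1,\infty)$. Finiteness of
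$\mu$ is no restriction when $r=p$, since a density can then be moved into the multiplier. The same applies to
$\omega$ when $s=q$.

The conditions are imposed at each vertex $o\in\{0,1\}^d$. Having fixed $o$, we write $c_i$ for $c_i^{o_i}$, for
any family $c$. Let $\gamma=\frac1p-\frac1q$ and
$$
a_i=\frac{N_i}q+\kappa_i-u_i,\qquad b_i=D_i+\kappa_i-v_i-\frac{M_i}p,\qquad e_i=u_i+v_i+\frac{M_i}p-\frac{N_i}q .
$$
Further, let
$$
S=\{i:e_i>\gamma^+\},\quad Z=\{i:e_i=\gamma^+\},\quad P=\{i:e_i<\gamma^+\},\qquad
\Sigma=\sum_{i=1}^de_i\vee\gamma^+ .
$$

Two more notions are needed when $2\s=\Sigma$. For $I\subset\{1,\ldots,d\}$ define, using the first line that
applies,
\begin{align*}
r_I&=\begin{cases}
\infty,& b_i=0\text{ for all }i\in I,\text{ and }(p=1\text{ or }p\ge q\text{ or }|I|=d),\\
p,& b_i=0\text{ for some }i\in I,\\
r,&\text{otherwise},
\end{cases}\\
s_I&=\begin{cases}
1,& a_i=0\text{ for all }i\in I,\text{ and }(q=\infty\text{ or }p\ge q\text{ or }|I|=d),\\
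q,& a_i=0\text{ for some }i\in I,\\
s,&\text{otherwise}.
\end{cases}
\end{align*}
Next, consider the following vectors in $\mathbb R^2$, where $i$ runs over $Z$:
\begin{align*}
z_0&=(M_S+d-|S|,\,N_S+d-|S|),& z_i&=(M_i-1,N_i-1),&&\text{if }p<q,\\
z_0&=(M_S,N_S),& z_i&=(M_i,N_i),&&\text{if }p\ge q .
\end{align*}
If $p=q$ and $|S|<d$, add $(1,1)$ to this list. We call the vertex \emph{balanced} if all vectors in the list
are multiples of $z_0$. If $2\s=\Sigma$ and $p\ge q$, then $S\neq\emptyset$. Hence both entries of $z_0$ are
positive whenever $2\s=\Sigma$.

\begin{thm}\label{thm:main}
In each of the four settings, \eqref{main} holds if and only if the following conditions are satisfied at every
vertex.
\begin{itemize}
\item[(A)] All $a_i$ and $b_i$ are nonnegative. If $q<\infty$, at most one $a_i$ vanishes, and if one does, then
$s=\infty$. If $p>1$, at most one $b_i$ vanishes, and if one does, then $r=1$.
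\item[(B)] $2\s\ge\Sigma$.
\item[(C)] If $2\s=\Sigma$, then
\begin{itemize}
\item[(C1)] $r_I\le s_I$ whenever $S\subset I\subset S\cup Z$;
\item[(C2)] if the vertex is not balanced, then $r\le q$ and $p\le s$;
\item[(C3)] if $q<p$ and $Z\ne\emptyset$, then $|Z|=1$, the vertex is not balanced, and $a_i,b_i>0$ for all $i\in S$.
\end{itemize}
\end{itemize}
\end{thm}

If $\mu=\omega$, every vertex is balanced. Then (C2) is void, and (C3) says that $Z=\emptyset$ when $q<p$.
Note also that (A) implies
\begin{equation}\label{mono}
r\le r_I\qquad\text{and}\qquad s_I\le s .
\end{equation}

\subsection{Special cases}
For $d=1$ the next two results contain the four $L^p-L^q$ theorems of \cite{NR}.

\begin{thm}\label{thm:nat}
In the Jacobi polynomial and the natural measure Fourier-Bessel settings let, respectively,
$$
\delta=\sum_{i=1}^d(\alpha_i+1)\vee(\beta_i+1)\vee\tfrac12,\qquad \delta=\sum_{i=1}^d(\nu_i+1)\vee\tfrac12 .
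$$
Then $\I$ is bounded from $L^{p,r}(m)$ to $L^{q,s}(m)$ if and only if $\gamma<\s/\delta$, or $\gamma=\s/\delta$ and
$r^*\le s^*$. Here $r^*=\infty$ if $p=1$ and $r^*=r$ otherwise, while $s^*=1$ if $q=\infty$ and $s^*=s$ otherwise.
\end{thm}

\begin{thm}\label{thm:Leb}
In the two Lebesgue measure settings let $\kappa_*=\min_i\kappa_i^0\wedge\kappa_i^1$, and let $n_*$ be the number of
indices $i$ at which the minimum is attained.
\begin{itemize}
\item[(a)] If $\kappa_*\ge0$, the conclusion of Theorem \ref{thm:nat} holds with $\delta=d/2$.
\item[(b)] If $\kappa_*<0$, then $\I$ is bounded from $L^{p,r}(dx)$ to $L^{q,s}(dx)$ if and only if the following
three conditions hold:
\begin{itemize}
\item[(b1)] $\frac1p<1+\kappa_*$, or $\frac1p=1+\kappa_*$ and $r=1$ and $n_*=1$;
\item[(b2)] $\frac1q>-\kappa_*$, or $\frac1q=-\kappa_*$ and $s=\infty$ and $n_*=1$;
\item[(b3)] $\gamma<2\s/d$, or $\gamma=2\s/d$ and $r^*\le s^*$.
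\end{itemize}
Here $r^*=r$ if $\frac1p<1+\kappa_*$; otherwise $r^*=p$ for $d\ge2$ and $r^*=\infty$ for $d=1$. Similarly, $s^*=s$ if
$\frac1q>-\kappa_*$; otherwise $s^*=q$ for $d\ge2$ and $s^*=1$ for $d=1$.
\end{itemize}
\end{thm}

For instance, let $\kappa_*<0$, $n_*=1$ and $d\ge2$. If $2\s/d<1+2\kappa_*$, then $\I$ is of weak type at
$(\frac1p,\frac1q)=(\frac{2\s}d-\kappa_*,-\kappa_*)$. If $2\s/d=1+2\kappa_*$, it is of restricted weak type at
$(\frac1p,\frac1q)=(1+\kappa_*,-\kappa_*)$. Both statements fail for $d=1$. If $n_*\ge2$, no estimate holds on the
lines $\frac1p=1+\kappa_*$ and $\frac1q=-\kappa_*$.

Finally, we state the analogue of the Stein-Weiss theorem.

\begin{thm}\label{thm:SW}
The estimate $\|w^{-u}\I f\|_{L^q(m)}\lesssim\|w^vf\|_{L^p(m)}$ holds if and only if, at every vertex,
\begin{itemize}
\item[(i)] $u_i<D_i/q+\kappa_i$ for all $i$, with equality allowed if $q=\infty$;
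\item[(ii)] $v_i<D_i/p'+\kappa_i$ for all $i$, with equality allowed if $p=1$;
\item[(iii)] $2\s\ge\sum_i(u_i+v_i+D_i\gamma)\vee\gamma^+$, and in case of equality $p^*\le q^*$.
\end{itemize}
Here $p^*=\infty$ if $p=1$ and equality holds in {\rm(ii)} for all $i\in S$, and $p^*=p$ otherwise. Similarly,
$q^*=1$ if $q=\infty$ and equality holds in {\rm(i)} for all $i\in S$, and $q^*=q$ otherwise.
\end{thm}

\section{Estimates of the potential kernels}\label{sec:ker}

We use the known one-dimensional heat kernel bounds. In the Jacobi case they are due to Coulhon, Kerkyacharian and
Petrushev \cite[Theorem 7.2]{CKP} and, for $\alpha,\beta\ge-1/2$, to Nowak and Sj\"ogren \cite{NS}. In the
Fourier-Bessel case they are \cite[Theorem A]{NR2}; that paper also records the Jacobi bounds in the form needed
here. They say that for $d=1$ and $0<t\le1$, the kernel $G_{t^2}(x,y)$ lies between constant multiples of
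$$
w^\kappa(x)w^\kappa(y)\,(t^2+xy)^{\frac{1-D^{*0}}2}\big(t^2+(1-x)(1-y)\big)^{\frac{1-D^{*1}}2}\,
\frac1t\,e^{-c(x-y)^2/t^2},
$$
with different $c>0$ in the lower and the upper bound.

\begin{proof}[Proof of Theorem \ref{thm:ker}]
The ratio of $t^2+xy$ and $(t+x)^2$, and its inverse, are $\lesssim(1+|x-y|/t)^2$. The same holds at the other
endpoint. Such factors are absorbed by the exponential. Taking products, we see that in any dimension
$G_{t^2}(x,y)$, $t\le1$, lies between multiples of
$$
w^\kappa(x)w^\kappa(y)V(x,t)^{-1}e^{-c|x-y|^2/t^2}.
$$
In particular, $G_1\simeq w^\kappa\otimes w^\kappa$. Since $w^\kappa$ is comparable with the first eigenfunction,
the semigroup property gives $G_\tau\simeq e^{-\lambda_0\tau}w^\kappa\otimes w^\kappa$ for $\tau\ge1$, where
$\lambda_0$ is the bottom eigenvalue. So the integral over $\tau\ge1$ is comparable with the term $k=0$ of the
asserted sum.

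Let $k_*$ be the largest $k$ with $2^{-k}>|x-y|$. For $k\le k_*$, the integral over $\sqrt\tau\in\Delta_k$ is
comparable with the $k$th term. For $k>k_*$ it is at most a constant times $2^{C(k-k_*)}\exp(-c4^{k-k_*})$ times
the term $k_*$. These factors are summable.
\end{proof}

\section{$L^{p,r}-L^{q,s}$ estimates}\label{sec:LpLq}

All functions in this section are nonnegative. We begin with two lemmas on Lorentz spaces.

\begin{lem}\label{lem:Lor}
\begin{itemize}
\item[(a)] On a product of two measure spaces,
$$
\big\|\|f(\cdot,y)\|_{p,r}\big\|_{L^p_y}\lesssim\|f\|_{p,r}\quad\text{if }r\le p,\qquad
\|g\|_{q,s}\lesssim\big\|\|g(\cdot,y)\|_{q,s}\big\|_{L^q_y}\quad\text{if }s\ge q .
$$
\item[(b)] If the $f_j$ have disjoint supports, then
$$
\big\|(\|f_j\|_{p,r})\big\|_{\ell^{p\vee r}}\lesssim\Big\|\sum f_j\Big\|_{p,r},\qquad
\Big\|\sum f_j\Big\|_{q,s}\lesssim\big\|(\|f_j\|_{q,s})\big\|_{\ell^{q\wedge s}} .
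$$
\item[(c)] Let $F_1,\ldots,F_n$ be disjoint and $g=\sum\omega(F_j)^{-1/q}\chi_{F_j}$. Then
$\|g\|_{q,s}\simeq n^{1/q}$ if the numbers $\omega(F_j)$ are comparable, uniformly in $n$. If they are lacunary
(consecutive ratios at least $2$), then $\|g\|_{q,s}\simeq n^{1/s}$.
\item[(d)] The function $\prod x_i^{a_i-N_i/q}$ belongs to $L^{q,s}((0,1)^d,\prod x_i^{N_i-1}dx)$ if and only if the
$a_i$ satisfy the conditions imposed on them in {\rm(A)}.
\end{itemize}
\end{lem}

\begin{proof}
For $p<\infty$ we have $\|f\|_{p,r}^p\simeq\|\xi^pd_f(\xi)\|_{L^{r/p}(d\xi/\xi)}$, where $d_f$ is the distribution
function. Distribution functions add over disjoint supports and integrate over slices. Thus (a) and (b) follow
from Minkowski's inequality, its reverse for exponents less than $1$, and the inclusions between $\ell^\rho$
spaces. The case of an infinite first index is trivial. Part (c) is read off from the decreasing rearrangement.

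In (d) we may assume $q<\infty$. If all $a_i>0$, the function is in $L^{\tilde q}$ for some $\tilde q>q$. If
exactly one $a_i$ vanishes, it is in $L^{q,\infty}$ by (a). Conversely, on the box $R=\prod\Delta_{k_i}$ the
function is comparable with $2^{-\sum a_ik_i}\omega(R)^{-1/q}$. This excludes $a_i<0$. If one $a_i$ vanishes, we
vary $k_i$ and get boxes of lacunary measures, so (c) forces $s=\infty$. If two of the $a_i$ vanish, we can find
arbitrarily many such boxes of comparable measures, and (c) excludes all $s$.
\end{proof}

\begin{lem}\label{lem:int}
Let $\vartheta_k=c\,2^{-k\varkappa}$ with $\varkappa>0$. The following hold uniformly in $c>0$.
\begin{itemize}
\item[(a)] Let $1<p<\infty$. If seminorms $\Lambda_k$ satisfy
$\Lambda_k(f)\lesssim\vartheta_k^{1/p-1/\tilde p}\|f\|_{\tilde p}$ for $\tilde p$ near $p$, then
$\|(\Lambda_k(f))\|_{\ell^r}\lesssim\|f\|_{p,r}$.
\item[(b)] Let $1\le q<\infty$. If $\|g_k\|_{\tilde q}\lesssim\xi_k\vartheta_k^{1/\tilde q-1/q}$ for $\tilde q>0$
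near $q$, then $\|\sum g_k\|_{q,s}\lesssim\|(\xi_k)\|_{\ell^s}$.
\end{itemize}
\end{lem}

\begin{proof}
Take $p_0<p<p_1$ with $\frac2p=\frac1{p_0}+\frac1{p_1}$, and put $y_k=\vartheta_k^{1/p_0-1/p_1}$. In (a) we have
$\Lambda_k(f)\lesssim y_k^{-1/2}K(y_k,f;L^{p_0},L^{p_1})$, with Peetre's $K$-functional. In (b), choosing $q_0,q_1$
and $y_k$ in the same way, $y_k^{-1/2}J(y_k,g_k;L^{q_0},L^{q_1})\lesssim\xi_k$. It remains to use
$(L^{p_0},L^{p_1})_{1/2,r}=L^{p,r}$ and the equivalence of the $K$- and $J$-methods. Both are valid also for
exponents less than $1$, see \cite[Section 3.11 and Theorem 5.3.1]{BL}.
\end{proof}

We shall also use that $\|\sum g_j\|_{q,s}^{\varepsilon_0}\lesssim\sum\|g_j\|_{q,s}^{\varepsilon_0}$ for some
$\varepsilon_0>0$, see \cite[Section 3.10]{BL}. Hence estimates with geometrically decaying constants can be
summed.

\subsection{Reduction to a vertex}
Inequality \eqref{main} says that $g\mapsto w^{-u}\I(w^{-v}g)$ maps $L^{p,r}(\mu)$ into $L^{q,s}(\omega)$. Fix a
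vertex and move it to the origin by reflections. On $(0,3/4)^d$ we may replace $\mu$ and $\omega$ by the products
of $d\mu_i=x^{M_i-1}dx$ and of $d\omega_i=x^{N_i-1}dx$. By Theorem \ref{thm:ker} and the identity
$a_i+b_i+e_i=D_i^*$, our operator is comparable there with
$$
T=\sum_{k\ge0}T_k,\qquad T_k=2^{-2\s k}H_k^1\otimes\cdots\otimes H_k^d .
$$
Here $H_k^i$ acts on $(0,1)$, and its kernel with respect to $\mu_i$ is
\begin{equation}\label{H}
x^{a_i-N_i/q}\,y^{b_i-M_i/p'}\,t^{-1}(t+x)^{1-a_i-b_i-e_i}\chi_{\{|x-y|<t\}} .
\end{equation}
From now on $t=2^{-k}$. The kernel \eqref{H} does not depend on $p$ and $q$. Where
$x\simeq y\simeq\lambda\gtrsim t$, it gives
\begin{equation}\label{far}
H_k^i(x,y)\,d\mu_i(y)\simeq\lambda^{-e_i+M_i/p-N_i/q}\,t^{-1}\chi_{\{|x-y|<t\}}\,dy .
\end{equation}

Thus \eqref{main} implies that $T$ is bounded on $(0,1/2)^d$. Conversely, suppose that at each vertex (A) holds and
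$T$ is bounded on $(0,1)^d$. The terms $k=0,1$ in Theorem \ref{thm:ker} are dominated by a rank one kernel. By
Lemma \ref{lem:Lor}(d), its factors are in $L^{q,s}(\omega)$ and $L^{p',r'}(\mu)$. In the other terms $|x-y|<1/4$,
so $x$ and $y$ are within distance $3/4$ of a common vertex. Hence \eqref{main} holds. It is therefore enough to
study $T$ at one vertex.

\subsection{Proof of Theorem \ref{thm:main}: necessity}
Assume that $T$ is bounded on $(0,1/2)^d$. There the kernel of $T_0$ is comparable with
$\prod x_i^{a_i-N_i/q}\prod y_i^{b_i-M_i/p'}$. The first factor must be in $L^{q,s}(\omega)$, and the second in
the associate space $L^{p',r'}(\mu)$. So Lemma \ref{lem:Lor}(d) gives (A).

Let $2\le l\le k$ and $k',k''\ge k$. For the following pairs of intervals,
\begin{equation}\label{match}
H_k^i\big(\mu_i(E)^{-1/p}\chi_E\big)\gtrsim2^{k(e_i\vee\gamma^+)}\,\omega_i(F)^{-1/q}\chi_F .
\end{equation}
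\begin{itemize}
\item[(i)] $i\in S\cup Z$, $E=\Delta_{k'}$, $F=\Delta_{k''}$, where $k'=k$ unless $b_i=0$, and $k''=k$ unless $a_i=0$.
\item[(ii)] $i\notin S$, $p<q$, $E=2^{-l}+\Delta_{k'}$, $F=2^{-l}+\Delta_{k''}$, where $k'=k$ unless $p=1$, and
$k''=k$ unless $q=\infty$.
\item[(iii)] $i\notin S$, $p\ge q$, $E=F=\Delta_l$.
\item[(iv)] $i\notin S$, $p=q$, $E=F=\frac14+\Delta_l$.
\end{itemize}
In (ii) and (iii) we require $l=2$ if $i\in P$. To verify \eqref{match} in case (i), note that \eqref{H} is
comparable with $t^{-e_i}\omega_i(F)^{-1/q}\mu_i(E)^{-1/p'}$ on $F\times E$. In case (ii), \eqref{far} with
$\lambda=2^{-l}$ gives the lower bound $\lambda^{-e_i}(\lambda/t)^\gamma\omega_i(F)^{-1/q}$ on $F$. In case (iii) it
gives $\lambda^{-e_i}\omega_i(F)^{-1/q}$. In case (iv) we use \eqref{far} with $\lambda\simeq1$.

Taking products of such intervals we get boxes $E,F$, which we call \emph{$k$-matched}, with
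\begin{equation}\label{test}
T_k\big(\mu(E)^{-1/p}\chi_E\big)\gtrsim2^{k(\Sigma-2\s)}\omega(F)^{-1/q}\chi_F .
\end{equation}
Letting $k\to\infty$ proves (B). Assume now that $2\s=\Sigma$. Unless stated otherwise we take $k'=k''=k$, we use
(i) for $i\in S$, and we use (ii) or (iii) with $l=2$ for $i\notin S$.

\smallskip
\noindent\textbf{Condition (C1).} Let $S\subset I\subset S\cup Z$, and use (i) for all $i\in I$. Take widely
separated $k_1<\dots<k_n$. We choose $k_j$-matched boxes $E_j,F_j$ and a function $f$ with
$f\ge\mu(E_j)^{-1/p}\chi_{E_j}$ for all $j$ and $\|f\|_{p,r}\simeq n^{1/r_I}$. There are three cases, according to
the line that defines $r_I$.

In the first case all the $E_j$ can be taken equal to one box $E$, by putting $k'=k_n$ in every variable where (i)
or (ii) is used. We let $f=\mu(E)^{-1/p}\chi_E$.

In the second case $b_{i_0}=0$ for some $i_0\in I$. Since the first line does not apply, there is another variable
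in which the $E_j$ are disjoint. It is either an $i\in I$ with $b_i>0$, or, when $p<q$, an $i\notin I$. We choose
$k'\ge k_j$ in the variable $i_0$ so that the numbers $\mu(E_j)$ are comparable.

In the third case the $E_j$ are disjoint and have lacunary measures, because $p<q$ or $I\ne\emptyset$. In the last
two cases we let $f=\sum\mu(E_j)^{-1/p}\chi_{E_j}$ and apply Lemma \ref{lem:Lor}(c).

We choose the $F_j$ in the same way, according to the definition of $s_I$. Then \eqref{test} gives
$Tf\gtrsim\sum\omega(F_j)^{-1/q}\chi_{F_j}$, and the quasinorm of this sum is comparable with $n^{1/s_I}$. Hence
$n^{1/s_I}\lesssim n^{1/r_I}$ for all $n$, which is (C1).

\smallskip
\noindent\textbf{Condition (C2).} Let $z$ be a vector in the list that is not a multiple of $z_0$. If $z=z_i$, let
$l$ vary in (ii) or (iii) in the variable $i$. If $z$ is the added vector $(1,1)$, use (iv) in one variable
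outside $S$. We get pairwise disjoint boxes $E_{k,l}$, $2\le l\le k$, each $k$-matched with itself, such that
\begin{equation}\label{lat}
-\big(\log_2\mu(E_{k,l}),\,\log_2\omega(E_{k,l})\big)=kz_0+lz+O(1).
\end{equation}
Up to a bounded error, these points fill a cone with nonempty interior. So for each $n$ we can pick $n$ boxes with
comparable $\mu$-measures and lacunary $\omega$-measures. By \eqref{test} and Lemma \ref{lem:Lor}(c),
$n^{1/s}\lesssim n^{1/p}$. Exchanging the roles of the measures gives $n^{1/q}\lesssim n^{1/r}$.

\smallskip
\noindent\textbf{Condition (C3).} Let $q<p$ and $Z\ne\emptyset$, and suppose that (C3) fails. It suffices to find,
for each $n$, matched pairs $E_j,F_j$, $j\le n$, such that the $E_j$ are disjoint with comparable $\mu$-measures,
and the $F_j$ are disjoint with comparable $\omega$-measures. Indeed, this gives the false bound
$n^{1/q}\lesssim n^{1/p}$.

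Use (iii) with $2\le l_i\le k$ for all $i\in Z$. The boxes obtained are disjoint and satisfy \eqref{lat} with
$\sum l_iz_i$ in place of $lz$. If $|Z|\ge2$ or the vertex is balanced, then $z_0$ and the $z_i$ are linearly
dependent. We then take $n$ lattice points $(k,l)$ near a line on which $kz_0+\sum l_iz_i$ is constant.

It remains to consider $|Z|=1$ and $b_j=0$ for some $j\in S$; the case $a_j=0$ is symmetric. Take $n$ distinct
values of $l$, and for each of them choose $k\ge l$ so that the $\omega$-measures are comparable. Then adjust
$k'$ in the variable $j$ to make the $\mu$-measures comparable. The boxes stay disjoint, since the values of $l$
differ. \qed

\subsection{Proof of Theorem \ref{thm:main}: sufficiency}\label{ssec:suf}
Assume (A), (B) and (C). For $I\subset\{1,\ldots,d\}$ let $J$ be its complement. Let $T^I$ arise from $T$ by
restricting the kernel of each $T_k$ to $x_i<2t$ for $i\in I$ and $x_i\ge2t$ for $i\in J$. We estimate each $T^I$
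separately. It is convenient to regard all measures as defined on $(0,3)^d$.

For $i\in I$ we have $x_i,y_i<3t$, and the variables in $I$ contribute at most a constant times
$\prod_It^{-e_i}\,\phi_k(x_I)\psi_k(y_I)$, where
$$
\phi_k(x_I)=\prod_{i\in I}\Big(\frac{x_i}t\Big)^{a_i}x_i^{-N_i/q}\chi_{\{x_i<3t\}},\qquad
\psi_k(y_I)=\prod_{i\in I}\Big(\frac{y_i}t\Big)^{b_i}y_i^{-M_i/p'}\chi_{\{y_i<3t\}} .
$$
In the other variables, $x_J$ and $y_J$ lie in a common box
$$
W_l=\prod_{i\in J}(\lambda_i/4,2\lambda_i),\qquad\lambda_i=2^{-l_i},\quad l\in\{0,\ldots,k\}^J .
$$
Put $h_i=t$ if $p<q$, and $h_i=\lambda_i$ if $p\ge q$. Define
$$
\theta=\prod_Jh_i\lambda_i^{M_i-1},\qquad\theta'=\prod_Jh_i\lambda_i^{N_i-1},\qquad
[F]_\rho=\Big(\prod_Jh_i\Big)^{-1/\rho}\|F\|_{L^\rho(W_l,dx)} .
$$
Then $\|F\|_{L^\rho(W_l,\mu_J)}\simeq\theta^{1/\rho}[F]_\rho$, and similarly for $\omega_J$ and $\theta'$. Let
$$
\A_kF(x)=\chi_{W_l}(x)\,t^{-|J|}\int_{W_l}\chi_{\{|x-y|<t\}}F(y)\,dy .
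$$
Young's and H\"older's inequalities show that, for $\rho_1\ge1$,
\begin{equation}\label{avg}
[\A_kF]_{\rho_2}\lesssim[F]_{\rho_1}\qquad\text{if }p<q,\ \rho_1\le\rho_2,\quad\text{or if }p\ge q,\ 0<\rho_2\le\rho_1 .
\end{equation}
If $J=\emptyset$, then $\theta=\theta'=1$, $\A_k$ is the identity and $[\cdot]_\rho$ is the absolute value.

Write $\langle f,\psi_k\rangle=\int f\psi_k\,d\mu_I$, which is a function of $y_J$, and
$$
\B_{k,l}f=\theta^{1/p}\theta'^{-1/q}\,\phi_k\otimes\A_k\langle f,\psi_k\rangle .
$$
Since $\theta^{1/p}\theta'^{-1/q}=\prod_J(t/\lambda_i)^{\gamma^+}\lambda_i^{M_i/p-N_i/q}$, relation \eqref{far} gives
$T^If\lesssim\sum_{k,l}c_{k,l}\B_{k,l}f$. Here, with $\eta_i=|e_i-\gamma^+|$,
\begin{equation}\label{ckl}
c_{k,l}=2^{-k(2\s-\Sigma)}\prod_{i\in I\cap P}2^{-k\eta_i}\prod_{i\in J\cap S}2^{-(k-l_i)\eta_i}
\prod_{i\in J\cap P}2^{-l_i\eta_i}.
\end{equation}
Operator norms below are taken from $L^{p,r}(\mu)$ to $L^{q,s}(\omega)$. In the rest of the proof, (A) is used only
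for indices in $I\cup S\cup Z$.

\begin{lem}\label{lem:one}
If $r\le p$ and $s\ge q$, then $\|\B_{k,l}\|\lesssim1$. In general, $\|\B_{k,l}\|\lesssim2^{\varepsilon k}$ for each
$\varepsilon>0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Lor}(d) and scaling, $\|\phi_k\|_{q,s}\simeq1\simeq\|\psi_k\|_{p',r'}$. If $r\le p$ and $s\ge q$,
then Lemma \ref{lem:Lor}(a) and \eqref{avg} yield
$$
\|\B_{k,l}f\|_{q,s}\lesssim\theta^{1/p}[\A_k\langle f,\psi_k\rangle]_q
\lesssim\theta^{1/p}[\langle f,\psi_k\rangle]_p\lesssim\|f\|_{p,r}.
$$
If $r>p$, then $1<p<\infty$ and all $b_i>0$. We replace $L^{p,r}$ by the larger space $L^{\tilde p}$, $\tilde p<p$.
If $s<q$, then $q<\infty$ and all $a_i>0$. We replace $L^{q,s}$ by the smaller space $L^{\tilde q}$, $\tilde q>q$.
When the new exponents are close to the old ones, (A) persists, and $\B_{k,l}$ changes by a scalar factor between
$2^{-\varepsilon k}$ and $2^{\varepsilon k}$.
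\end{proof}

There are at most $(k+1)^d$ values of $l$ for each $k$. So Lemma \ref{lem:one} and \eqref{ckl} show that $T^I$ is
bounded if $2\s>\Sigma$ or $I\cap P\ne\emptyset$. From now on we assume
$$
2\s=\Sigma\qquad\text{and}\qquad I\subset S\cup Z .
$$

For $p\ne q$ we group the pairs $(k,l)$ into \emph{rays}, each parametrized by $k$. If $p<q$, then $l$ is fixed
along a ray, and we put $\hat I=I$. If $p>q$, then $k-l_i$ is fixed for $i\in J\cap S$ and $l_i$ is fixed for
$i\in J\setminus S$, and we put $\hat I=I\cup S$. If $J=\emptyset$, we also allow $p=q$; there is then one ray, and
$\hat I=I$. Fix $\rho$ strictly between $p$ and $q$ (its value is irrelevant if $J=\emptyset$), and set
$$
\Psi_kf=\theta^{1/p}\A_k\langle f,\psi_k\rangle,\qquad\Phi_kg=\theta'^{-1/q}\phi_k\otimes\A_kg .
$$
If $x,y\in W_l$ and $|x-y|<t$, the points of $W_l$ within distance $t$ of both form a set of measure
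$\gtrsim t^{|J|}$. Thus $\A_k\lesssim\A_k^2$, and consequently $\B_{k,l}\lesssim\Phi_k\Psi_k$.

\begin{lem}\label{lem:ray}
Let $p\ne q$ or $J=\emptyset$. Uniformly over all rays,
$$
\big\|([\Psi_kf]_\rho)_k\big\|_{\ell^{r_{\hat I}}}\lesssim\|f\|_{p,r},\qquad
\Big\|\sum_k\Phi_kg_k\Big\|_{q,s}\lesssim\big\|([g_k]_\rho)_k\big\|_{\ell^{s_{\hat I}}} .
$$
In particular, each $\B_{k,l}$ is bounded uniformly, and so is their sum along a ray if $r_{\hat I}\le s_{\hat I}$.
\end{lem}

\begin{proof}
Along a ray, $\theta$ is a constant multiple of $t^{|J|}$ if $p<q$, and of $t^{M_{J\cap S}}$ if $p>q$. The same
holds for $\theta'$, with $N$ in place of $M$. Recall that $S\ne\emptyset$ when $p>q$. Hence $\theta t^{M_I}$ and
$\theta't^{N_I}$ are sequences of the kind considered in Lemma \ref{lem:int}.

We prove the first estimate. Let $1<p<\infty$ and $b_i>0$ for $i\in I$. For $\tilde p$ near $p$ we have
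$\|\psi_k\|_{\tilde p'}\simeq t^{M_I(1/p-1/\tilde p)}$, so \eqref{avg} and H\"older's inequality give
\begin{equation}\label{ana}
[\Psi_kf]_\rho\lesssim(\theta t^{M_I})^{1/p-1/\tilde p}\|f\|_{\tilde p}.
\end{equation}
Lemma \ref{lem:int}(a) gives the bound in $\ell^r$, which suffices by \eqref{mono}. For $p=\infty$ we use
\eqref{ana} with $\tilde p=\infty$.

Let $1<p<\infty$ and $b_j=0$ for some $j\in I$, so that $r=1$. By Lemma \ref{lem:Lor}(a), the function
$\tilde f=\int f\,y_j^{-M_j/p'}d\mu_j$ of the remaining variables satisfies $\|\tilde f\|_p\lesssim\|f\|_{p,1}$. We
apply the previous argument to $\tilde f$, with $I\setminus\{j\}$ in place of $I$ and $r=p$. This gives the bound
in $\ell^p$, unless $\theta t^{M_{I\setminus\{j\}}}$ is constant along the ray. In that event $\hat I=\{j\}$, and
either $J=\emptyset$ or $p>q$. Then $r_{\hat I}=\infty$, and \eqref{ana} for $\tilde f$ with $\tilde p=p$ is enough.

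If $p=1$, then $\hat I=I$ and $[\Psi_kf]_\rho\lesssim\int f\psi_k\,d\mu$. We always have $\psi_k\lesssim1$, and
$\sum_k\psi_k\lesssim1$ if $b_i>0$ for some $i\in I$. This gives the bounds in $\ell^\infty$ and in $\ell^1$,
respectively.

We turn to the second estimate. Let $q<\infty$ and $a_i>0$ for $i\in I$. For $\tilde q>0$ near $q$, \eqref{avg} gives
$$
\|\Phi_kg\|_{\tilde q}\lesssim(\theta't^{N_I})^{1/\tilde q-1/q}[g]_\rho ,
$$
and Lemma \ref{lem:int}(b) gives the bound by the $\ell^s$ norm.

Let $q<\infty$ and $a_j=0$ for some $j\in I$, so that $s=\infty$. Then $\sum\Phi_kg_k\le x_j^{-N_j/q}G$, where $G$ is
the analogous sum with $I\setminus\{j\}$ in place of $I$. By Lemma \ref{lem:Lor}(a),
$\|\sum\Phi_kg_k\|_{q,\infty}\lesssim\|G\|_q$. The previous argument with $s=q$ bounds $\|G\|_q$ by the $\ell^q$ norm,
unless $\theta't^{N_{I\setminus\{j\}}}$ is constant. In that event $s_{\hat I}=1$, and we use the triangle inequality.

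If $q=\infty$, then $\hat I=I$ and $\Phi_kg\lesssim\phi_k[g]_\rho$. We have $\phi_k\lesssim1$, and
$\sum_k\phi_k\lesssim1$ if $a_i>0$ for some $i\in I$. This completes the proof.
\end{proof}

We shall need one more decomposition. For $n\in\mathbb N^I$ let $R_{k,n}=\prod_{i\in I}3\Delta_{k+n_i}$. Then
\begin{equation}\label{dy}
\phi_k\simeq\sum_n2^{-\sum a_in_i}\frac{\chi_{R_{k,n}}}{\omega_I(R_{k,n})^{1/q}},\qquad
\psi_k\simeq\sum_{n'}2^{-\sum b_in_i'}\frac{\chi_{R_{k,n'}}}{\mu_I(R_{k,n'})^{1/p'}} .
\end{equation}
Note that $r\le s$, by (C1) and \eqref{mono}. We distinguish four cases.

\smallskip
\noindent\textbf{Case 1: $q<p$ and $Z\subset I$.} Here $\hat I=S\cup Z$. By (C1) and Lemma \ref{lem:ray}, the sum of
the $\B_{k,l}$ along any ray is bounded uniformly. Since $J\subset S\cup P$, the coefficients \eqref{ckl} are
constant on each ray and decay geometrically in all the parameters that determine it. Thus $T^I$ is bounded.

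\smallskip
\noindent\textbf{Case 2: $p\vee r\le q\wedge s$.} Let $U_l=\sum_kc_{k,l}\B_{k,l}$, $l\in\mathbb N^J$. The function
$U_lf$ is supported where $x_J\in W_l$, and it depends only on the values of $f$ there. The boxes $W_l$ are disjoint
when $l$ runs through a residue class modulo $3$. By Lemma \ref{lem:Lor}(b), it is enough to bound the $U_l$
uniformly.

The operators $\B_{k,l}$ are uniformly bounded, by Lemma \ref{lem:ray} if $p<q$ and by Lemma \ref{lem:one} if $p=q$.
If $J\cap S\ne\emptyset$, then $c_{k,l}$ decays geometrically in $k$ and we are done. Otherwise $S\subset I$, so
$r_I\le s_I$. If $p<q$ or $J=\emptyset$, Lemma \ref{lem:ray} finishes the proof.

It remains to treat $p=q$. Then $r\le p\le s$ and $I\ne\emptyset$. We apply Lemma \ref{lem:ray} in the variables $I$
alone, which does not change $r_I$ and $s_I$, and then Lemma \ref{lem:Lor}(a). With $F_k=\langle f,\psi_k\rangle$ we get
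$$
\theta^{1/p}\big[\|(F_k)\|_{\ell^{r_I}}\big]_p\lesssim\|f\|_{p,r},\qquad
\|U_lf\|_{p,s}\lesssim\theta^{1/p}\big[\|(\A_kF_k)\|_{\ell^{s_I}}\big]_p .
$$
So we need $(F_k)\mapsto(\A_kF_k)$ to be bounded from $L^p(\ell^{r_I})$ to $L^p(\ell^{s_I})$. If $r_I\le p\le s_I$,
this follows from the trivial bound on $L^p(\ell^p)$. Otherwise, either $r_I=s_I=\infty>p$ or $r_I=s_I=1<p<\infty$.
For $p>1$ these two bounds are the Hardy-Littlewood maximal theorem and its dual.

We are left with $p=q=1$ and $r_I=s_I=\infty$. Then $s=\infty$, and $b_i=0<a_i$ for $i\in I$. We have
$F_k\le F:=\int f\,d\mu_I$. The densities of $\mu_J$ and $\omega_J$ are essentially constant on $W_l$, and the factor
$\theta/\theta'$ compensates for their ratio. By \eqref{dy}, it suffices to prove that
$$
\Big\|\sum_k\varpi_k^{-1}\chi_{R_{k,n}}\otimes\A_kF\Big\|_{L^{1,\infty}(\omega_I\times dx)}\lesssim\|F\|_{L^1(W_l,dx)},
\qquad\varpi_k=\omega_I(R_{k,n}),
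$$
uniformly in $n$. For fixed $n$ the $R_{k,n}$ are disjoint, and $\varpi_k$ is a constant multiple of $2^{-kN_I}$. The
set where the sum exceeds $\xi>0$ has measure $\sum_k\varpi_k|\{\A_kF>\xi\varpi_k\}|$.

Consider, for all $k$, the cubes of radius $2^{-k}$ centered at points of $\{\A_kF>\xi\varpi_k\}$. Select among them
disjoint cubes $Q_j$ of radii $2^{-k_j}$, taking a maximal family at each scale and starting from the largest.
Then $\{\A_kF>\xi\varpi_k\}$ is covered by the cubes $2Q_j$ with $k_j\le k$. So the measure in question is at most
$$
\sum_j|2Q_j|\sum_{k\ge k_j}\varpi_k\lesssim\sum_j|Q_j|\varpi_{k_j}\lesssim\frac1\xi\sum_j\int_{Q_j\cap W_l}F
\le\frac1\xi\|F\|_{L^1(W_l,dx)} .
$$

\smallskip
\noindent\textbf{Case 3: $p\le q$ and $p\vee r>q\wedge s$.} Since $r\le s$, we have $r>q$ or $p>s$. Hence $1<p$,
$q<\infty$, and the vertex is balanced by (C2). Moreover, $a_i,b_i>0$ for all $i\in S\cup Z$. Indeed, if $b_i=0$, then
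$r=1$ and $p\le r_{S\cup Z}\le s_{S\cup Z}\le s$. If $a_i=0$, then $s=\infty$ and $r\le s_{S\cup Z}\le q$. Both are
impossible in this case.

Write $z_0=(z_0',z_0'')$. For small $\varepsilon\ne0$ let
$$
\frac1{\tilde p}=\frac1p+\varepsilon z_0'',\qquad\frac1{\tilde q}=\frac1q+\varepsilon z_0' .
$$
For each vector $(z',z'')$ in the list, $z'/p-z''/q$ does not change under this perturbation. For $p<q$, these
quantities equal $\Sigma$ and $e_i-\gamma$, $i\in Z$, up to additive constants. For $p=q$, they equal
$\sum_Se_i$, $e_i$ for $i\in Z$ and, if $|S|<d$, also $\gamma$. Therefore $S$, $Z$, $P$ and $\Sigma$ are unchanged.
The $a_i$ and $b_i$, $i\in S\cup Z$, remain positive.

Consider the new exponents with $(r,s)=(1,\infty)$. Then (C1) holds. If $\tilde p\le\tilde q$, we are in Case 2.
The inequality $\tilde q<\tilde p$ can occur only when $|S|=d$, and then we are in Case 1. Since $T^I$ does not
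depend on the exponents, it maps $L^{\tilde p,1}$ to $L^{\tilde q,\infty}$ for both signs of $\varepsilon$. As
$z_0',z_0''>0$, the general Marcinkiewicz theorem \cite[Theorem 5.3.2]{BL} shows that $T^I$ maps $L^{p,r}$ to
$L^{q,r}\subset L^{q,s}$.

\smallskip
\noindent\textbf{Case 4: $q<p$ and $Z\not\subset I$.} By (C3) and (C2), $Z=\{i_0\}\subset J$, the vectors $z_0$ and
$z_{i_0}$ are independent, $a_i,b_i>0$ on $I$, and $r\le q<p\le s$. In particular $p<\infty$, and we may take
$(r,s)=(q,p)$.

Insert \eqref{dy} into $\B_{k,l}$. Fix $n$, $n'$, the numbers $k-l_i$ for $i\in J\cap S$, and the numbers $l_i$ for
$i\in P$. The coefficients decay geometrically in all these parameters, so a uniform bound for the remaining sum is
enough. That sum runs over $\iota=(k,l_{i_0})$, which we restrict to a residue class modulo $3$. Since $S\ne\emptyset$,
the boxes $E_\iota=R_{k,n'}\times W_l$ are then disjoint, and so are the boxes $F_\iota=R_{k,n}\times W_l$. Moreover,
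\begin{equation}\label{lat2}
-\big(\log_2\mu(E_\iota),\,\log_2\omega(F_\iota)\big)=kz_0+l_{i_0}z_{i_0}+\mathrm{const}+O(1),
\end{equation}
where $O(1)$ is uniform in the fixed parameters.

Let $\xi_\iota$ be the $L^\rho$ mean of $f$ over $E_\iota$, where $q<\rho<p$, and put
$$
\zeta_\iota=\xi_\iota\,\mu(E_\iota)^{1/p}\omega(F_\iota)^{-1/q}.
$$
By \eqref{avg}, the term with index $\iota$ equals $\zeta_\iota g_\iota$, where $g_\iota$ is supported in $F_\iota$ and
has $L^\rho$ mean $\lesssim1$ there. Regard $\xi$ and $\zeta$ as functions on discrete spaces with masses
$\mu(E_\iota)$ and $\omega(F_\iota)$. By H\"older's inequality, the sublinear map $f\mapsto\xi$ is bounded on
$L^{\tilde p}$ for $\tilde p\ge\rho$. For fixed $g_\iota$, the linear map $\zeta\mapsto\sum\zeta_\iota g_\iota$ is
bounded on $L^{\tilde q}$ for $0<\tilde q\le\rho$. Real interpolation gives
$$
\|\xi\|_{p,q}\lesssim\|f\|_{p,q},\qquad\Big\|\sum\zeta_\iota g_\iota\Big\|_{q,p}\lesssim\|\zeta\|_{q,p}.
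$$

It remains to show that $\|\zeta\|_{q,p}\lesssim\|\xi\|_{p,q}$. For $j,j'\in\mathbb Z$ let $\Pi_{j,j'}$ be the set of
$\iota$ with $2^j\le\xi_\iota<2^{j+1}$ and $2^{j'}\le\zeta_\iota<2^{j'+1}$. Define
$$
X_{j,j'}=2^j\Big(\sum_{\Pi_{j,j'}}\mu(E_\iota)\Big)^{1/p},\qquad
Y_{j,j'}=2^{j'}\Big(\sum_{\Pi_{j,j'}}\omega(F_\iota)\Big)^{1/q}.
$$
On $\Pi_{j,j'}$ we have $2^j\mu(E_\iota)^{1/p}\simeq2^{j'}\omega(F_\iota)^{1/q}$, so the size of $\omega(F_\iota)$
determines that of $\mu(E_\iota)$. By \eqref{lat2} and the independence of $z_0$ and $z_{i_0}$, only boundedly many
$\iota\in\Pi_{j,j'}$ have $\omega(F_\iota)$ in a given dyadic interval. The sum in $Y_{j,j'}$ is thus comparable with
its largest term, and $Y_{j,j'}\lesssim X_{j,j'}$. Since $q<p$, Minkowski's inequality yields
$$
\|\zeta\|_{q,p}\simeq\Big(\sum_{j'}\Big(\sum_jY_{j,j'}^q\Big)^{p/q}\Big)^{1/p}
\lesssim\Big(\sum_j\Big(\sum_{j'}X_{j,j'}^p\Big)^{q/p}\Big)^{1/q}\simeq\|\xi\|_{p,q}.
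$$
The four cases cover all possibilities, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proofs of the special cases}
Here $M=N=D$. So all vertices are balanced, and
$$
a_i=D_i/q+\kappa_i-u_i,\qquad b_i=D_i/p'+\kappa_i-v_i,\qquad e_i=u_i+v_i+D_i\gamma .
$$

\begin{proof}[Proof of Theorems \ref{thm:nat} and \ref{thm:Leb}]
We have $u=v=0$ and $\Sigma=\gamma^+\sum_iD_i\vee1$. The maximum of $\Sigma$ over the vertices is $2\delta\gamma^+$,
where $\delta=d/2$ in the Lebesgue measure settings. The equality $2\s=\Sigma$ forces $p<q$, so (C3) is void, and
then $S=\{i:D_i>1\}$.

Suppose that all $\kappa_i\ge0$. Then $a_i$ can vanish only if $q=\infty$, and $b_i$ only if $p=1$, so (A) holds.
In the critical case $r_I\le r^*$ and $s_I\ge s^*$ for all $I$. Both are equalities for $I=S$, because $\kappa_i=0$
on $S$. This proves Theorem \ref{thm:nat} and Theorem \ref{thm:Leb}(a).

Let $\kappa_*<0$. There is a vertex at which $\kappa_i=\kappa_*$ for $n_*$ indices $i$, and no vertex has more.
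Hence (A) is equivalent to (b1) and (b2). These imply $p>1$ and $q<\infty$. In the critical case $S=\emptyset$ and
$Z=\{1,\ldots,d\}$. The strongest condition in (C1) comes from that vertex and $I=Z$, and it is $r^*\le s^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SW}]
For $r=p$ and $s=q$, condition (A) becomes (i) and (ii). In the critical case, (C1) and \eqref{mono} force $p\le q$,
so (C3) is void. For $I\supset S$ we have $r_I=p$, unless $p=1$ and $b_i=0$ on $I$. Likewise $s_I=q$, unless
$q=\infty$ and $a_i=0$ on $I$. The strongest condition in (C1) therefore comes from $I=S$, and it is $p^*\le q^*$.
\end{proof}

\end{document}
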